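\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{pff}{\noindent{\em Proof:}}{\ \rule{0.4em}{2ex}\medskip}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IC}{\mathrm{IC}}
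\newcommand{\wt}{\mathrm{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\va}{{|0\rangle}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{center}
\textbf{Elementary Divisors of the Shapovalov Form on\\
Integrable Representations of Arbitrary Level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction and Prospectus}

Let $\g$ be the affine Kac--Moody algebra of type $X_r^{(1)}$, where $X$ is
$A$, $D$ or $E$. Write $\af_i$ ($i\in I$) for the simple roots, $Q_+$ for their
nonnegative integer span, $P$ for the weight lattice, $W$ for the Weyl group,
$\dt$ for the null root and $h$ for the Coxeter number. We normalize
$(\af_i,\af_j)=a_{ij}$ and $(\rho,\af_i)=1$. Fix a dominant weight $\ld$ of
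level $k=(\ld,\dt)$, and let $V(\ld)$ be the simple $U_v(\g)$-module with
highest weight vector $\va$. The divided powers $F_i^{(n)}$ generate a
$\Z[v,v^{-1}]$-lattice from $\va$. It carries the Shapovalov form, the symmetric
bilinear form for which $\la\va,\va\ra=1$ and $E_i$ is adjoint to $F_i$.

For the basic representation this form is well understood. Brundan and
Kleshchev \cite{bk1} found its determinant at $v=1$. Hill \cite{hi} conjectured
its elementary divisors over $\Z$ and proved many cases, and Evseev \cite{ev}
proved the rest. In type $A$, Evseev and Tsuchioka \cite{et} found the invariant
factors over $\Q[v,v^{-1}]$, following \cite{asy,ts}. All of this rests on the
vertex operator construction at level one. This paper gives an algorithm for the
invariant factors over $\Q[v,v^{-1}]$ at every level.

These invariant factors are products of cyclotomic polynomials prime to $v^2-1$
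(see \cite{ta}). So we fix a root of unity $\zeta$ such that $\zeta^2$ has order
$\ell\geq2$. In type $A_1^{(1)}$ we assume $\ell\geq3$ throughout. If the
invariant factors on the $\mu$-weight space vanish at $\zeta$ to orders
$a_1(\mu),a_2(\mu),\ldots$, put
\[
J_\ld=\sum_{\mu}\sum_j t^{a_j(\mu)}e^\mu .
\]
Our aim is to compute this series.

Let $d_n$ be the multiplicity of $\zeta^n+\zeta^{-n}$ as an eigenvalue of the
adjacency matrix of the diagram $X_r$. Set $\theta_n=2$ if $\ell\mid nk$, and
$\theta_n=1$ otherwise. With $\bt$ running over positive roots, define
\begin{align*}
\Pi&=\prod_{\bt\ \mathrm{real}}\frac{1-e^{-\ell\bt}}{1-e^{-\bt}}\;
 \prod_{\ell\nmid n}(1-e^{-n\dt})^{d_n-r},\\
\Theta&=\prod_{\bt}(1-e^{-\ell\bt})^{-\mult\bt}\;
 \prod_{\ell\nmid n}(1-t^{\theta_n}e^{-n\dt})^{-d_n}.
\end{align*}
For $\mu\in P$, let $b_\mu$ be the analogue of $J_\ld$ for the Verma module of
highest weight $\mu$ over the small quantum group. Here $v=\zeta$ is kept fixed
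and the highest weight is deformed instead (see \S\ref{ss:expansion}). Our first
result is a Weyl--Kac formula for elementary divisors.

\begin{thm}\label{thm:weyl}
The series $J_\ld$ is the unique $W$-invariant series of the form
\[
\Theta\cdot\Big(b_\ld+\sum_\mu p_\mu(t)\,b_\mu\Big),\qquad p_\mu\in\Z[t,t^{-1}],
\]
where the sum is over the non-dominant weights $\mu<\ld$.
\end{thm}

It remains to find the $b_\mu$. By \cite[Lemma 1.1]{bcp} there is an infinite
reduced word whose roots $\bt_j=s_{i_1}\cdots s_{i_{j-1}}\af_{i_j}$ enumerate the
$n\dt+\af$, where $n\geq0$ and $\af$ is a positive root of $X_r$. There is a
second one whose roots $\bt_j'$ enumerate the $n\dt-\af$ with $n\geq1$. For a
real root $\bt$, let $a_\bt(\mu)\in\{0,\ldots,\ell-1\}$ be the residue of
$(\mu+\rho,\bt)$ modulo $\ell$, and put
\[
n_j(\mu)=\#\{i<j\mid a_{\bt_i}(\mu)\neq0\}.
\]
We define a matrix $Y_j$ with rows and columns indexed by the weights of level
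$k$. Row $\mu$ is zero if $a=a_{\bt_j}(\mu)$ is zero. Otherwise its only nonzero
entry is $t^{n_j(\mu')-n_j(\mu)}$, in column $\mu'=\mu-a\bt_j$. Put
\[
R_j=(1+t^{-1}Y_j)(1+tY_j)^{-1},\qquad R=\cdots R_3R_2R_1,
\]
and define $R'$ in the same way from the $\bt_j'$. Each entry of $R$ or $R'$
involves only finitely many factors. A bar denotes the substitution
$t\mapsto t^{-1}$.

\begin{thm}\label{thm:rec}
Suppose that $\ell$ is prime to $k+h$. Then the column $b=(b_\mu)$, with $\mu$ of
level $k$, is uniquely determined by the conditions
\[
b_\mu\in e^\mu\,\Z[t][[e^{-\af_i}\mid i\in I]],\qquad
b_\mu|_{t=1}=e^\mu\,\Pi,\qquad Rb=\overline{R'b}.
\]
\end{thm}

The two theorems compute $J_\ld$ from the root system alone, by triangular
recursions of Kazhdan--Lusztig type. As a check, take type $A_1^{(1)}$,
$\ld=\Ld_0$ and $\ell=4$. The coefficients of $e^{\ld-2\dt}$ in $b_\ld$,
$b_{\ld-\af_1}$ and $b_{\ld-2\af_0}$ come out as $1+3t+t^2$, $3$ and $t$. Both
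relevant $p_\mu$ equal $-t$, and $\Theta$ contributes a further $t$. The total is
$1+t$, in agreement with \cite{et}.

The result has the following consequences. The graded Cartan matrix of a block of
an Ariki--Koike algebra of level $k$ and quantum characteristic $e$ is a Gram
matrix of the Shapovalov form in type $A_{e-1}^{(1)}$ \cite{bk2}. So we obtain
the graded Cartan invariants of all these blocks at every cyclotomic factor with
$\ell$ prime to $e+k$. By \cite{kk} the same applies to cyclotomic quiver Hecke
algebras of types $D^{(1)}$ and $E^{(1)}$. Also, $J_\ld$ is the character of the
Jantzen filtration of the Weyl module at $\zeta$, and its constant term is the
character of the simple quotient. For level one see \cite{cj}, and for the Jantzen
filtration in finite type $A$ see \cite{sh}.

The main step is to show that the exponents $a_j(\mu)$ are the weights of a mixed
Hodge module on a configuration space (Theorem \ref{thm:weights}). The passage
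from forms to configuration spaces is due to Schechtman and Varchenko \cite{sv}
and was developed in \cite{bfs,ks}. The comparison of Jantzen and weight
filtrations goes back to Gabber and to Beilinson and Bernstein \cite{bb}. Their
theorem concerns deformation along a regular function, whereas moving $v$ is a
deformation along a function with both zeros and poles. We deal with this by a
relative version of Deligne's fibre functor \cite[Appendix]{kz}. Belkale and
Fakhruddin \cite{bf} have conjectured a related comparison for Andersen
filtrations. The proof of Theorem \ref{thm:rec} follows the idea of Gabber and
Joseph \cite{gj} that Jantzen filtrations force Kazhdan--Lusztig recursions, and
it uses twisted Verma modules as in \cite{ajs,hy}.

Two things are left open. We do not treat rational primes, that is, the structure
over $\Z$. And when $g=\gcd(\ell,k+h)>1$, Theorem \ref{thm:weyl} still holds, but
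we prove the recursion of Theorem \ref{thm:rec} only for the coefficients of
$e^{\mu-\gm}$ with $\gm\not\geq(\ell/g)\dt$.

\section{The Form on the Negative Part of $U_v(\g)$}

Put $\cO=\C[[\pi]]$, $K=\C((\pi))$ and $v=\zeta e^{\pi/2}$. Since $v-v^{-1}$ is
a unit, we may rescale $E_i$ so that $[E_i,F_j]=\dt_{ij}(K_i-K_i^{-1})$.

Let $M$ be a weight-graded lattice over a discrete valuation ring, with a
nondegenerate form valued in the fraction field. We write
$J(M)=\sum t^ae^\mu$, with one term for each elementary divisor $\pi^a$
($a\in\Z$) of the Gram matrix in weight $\mu$. This series records the position
of $M$ relative to its dual lattice $M^*$.

Let $\ff$ be the negative part of $U_v(\g)$ over $K$, with Lusztig's form
normalized by $(F_i,F_i)=1$. Let $\ff_\cO$ be the lattice generated by the
divided powers. The coproduct preserves $\ff_\cO$, so $\ff_\cO^*$ is a
subalgebra. Let $\fB$ be the Nichols algebra at $\zeta$, that is, the free
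algebra on the $F_i$ modulo the radical of Lusztig's form at $v=\zeta$.

We use the following facts (\cite[Theorem 2 and \S4]{bcp}, \cite{da},
\cite[40.2.4]{lu}). The lattice $\ff_\cO$ has a basis of ordered monomials in the
divided powers $F_\bt^{(c)}$ of the real root vectors and in commuting elements
$h_{n,1},\ldots,h_{n,r}$ of degree $n\dt$. Up to a unit and signs of the
$h_{n,i}$, the Gram matrix of the latter is $([a_{ij}]_{v^n}/[n])$. After a
constant change of the $h_{n,i}$ which diagonalizes the adjacency matrix, the
monomials are orthogonal. The norm of a monomial is then a unit times the product
of the norms of its factors. Up to units, $F_\bt^{(c)}$ has norm $1/[c]!$ and
$h_{n,i}$ has norm $(v^n+v^{-n}-x_i)/[n]$, where the $x_i\in(-2,2)$ are the
eigenvalues of the adjacency matrix.

\begin{lem}\label{lem:pbw}
\begin{enumerate}
\item $J(\ff_\cO)=\Pi\cdot\prod_\bt(1-t^{-1}e^{-\ell\bt})^{-\mult\bt}
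\prod_{\ell\nmid n}(1-te^{-n\dt})^{-d_n}$.
\item If $\gm\neq0$ is not a root, then $(\ff_\cO^*)_\gm$ is spanned by products
of elements of $\ff_\cO^*$ of smaller degree.
\item $\ch\fB\geq\Pi$ coefficientwise.
\end{enumerate}
\end{lem}

\begin{pff}
The norm of $F_\bt^{(c)}$ has order $-\lfloor c/\ell\rfloor$. The norm of
$h_{n,i}$ has order $-1$ if $\ell\mid n$. If $\ell\nmid n$, it has order $1$ for
$d_n$ values of $i$ and order $0$ for the others. This gives (1). The dual basis
consists of ordered products of rescaled root vectors, which gives (2).

The series $\Pi$ counts the monomials in which every factor has unit norm. Such a
monomial lies in the $\cO$-algebra generated by the $F_i$. Indeed, the braid
operators preserve the $\cO$-form without divided powers, because $[-a_{ij}]!$ is
a unit for $i\neq j$. Moreover $[n]h_{n,i}$ is a polynomial over $\cO$ in real
root vectors \cite[\S1]{bcp}. These monomials have a unimodular Gram matrix, and
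(3) follows.
\end{pff}

\section{The Shapovalov Form on Configuration Spaces}

\subsection{Words and Chambers}
For $\gm=\sum\gm_i\af_i\in Q_+$, let $X=X_\gm$ be the space of tuples $(f_i)$ of
monic polynomials of degrees $\gm_i$. We view it as the space of configurations
of $N=\hgt\gm$ colored points in $\C$. The points lying at one place form a
\emph{cluster}, which has a degree in $Q_+$. A cluster is \emph{nontrivial} if it
lies at the origin or has at least two points. We stratify $X$ by the degrees of
the clusters, keeping track of the one at the origin. Let $j:U\to X$ be the open
stratum.

Given units $v$ and $\Ld_i$ in a field or in $\cO$, let $\cL$ be the rank one
local system on $U$ with monodromy
\[
-v^{-2},\qquad v^{-2a_{ij}},\qquad \Ld_i^2
\]
around the divisors $\mathrm{Disc}(f_i)=0$, $\mathrm{Res}(f_i,f_j)=0$ and
$f_i(0)=0$. Let $X^+$ be the set of configurations in $[0,\infty)$, and let
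$\sigma$ be the involution of $X$ induced by $z\mapsto-\bar z$. It carries $\cL$
to its dual. For a perverse sheaf constructible along our strata, put
\[
\Phi\cF=H^0_c(X^+;\cF).
\]
The next proposition is known \cite{sv,bfs,ks}. We recall the argument, since we
need it over $\cO$.

\begin{prp}\label{prp:dict}
The functor $\Phi$ is exact, and $\Phi(\mathbb D\sigma^*\cF)$ is dual to
$\Phi\cF$ when $\cF$ is flat over the coefficients. The module $\Phi(j_!\cL[N])$
has a basis indexed by the words $F_{u_N}\cdots F_{u_1}\va$ of degree $\gm$. Up
to a unit, the map $j_!\cL[N]\to j_*\cL[N]$ induces the Shapovalov form on these
words, where $K_i\va=\Ld_i\va$.
\end{prp}

\begin{pff}
Take a disc around $0$ and a boundary arc crossing the positive axis. Form the
cohomology of the configurations in the disc, relative to those with a point on
the arc. Isotopies fixing $0$ preserve the strata. Shrinking the disc to the
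positive radius identifies this cohomology with $R\Gamma_c(X^+;\cF)$. Thickening
the arc until only the negative radius remains outside it identifies the
cohomology with $R\Gamma_{\sigma X^+}(X;\cF)$. A stratum of complex dimension $d$
meets $X^+$ in cells of real dimension $d$. So the first complex vanishes in
positive degrees and the second in negative degrees. This proves exactness, and
the duality is Verdier duality.

The components of $U\cap X^+$ are indexed by words, read outwards from the
origin, and they give the basis. The second description shows that the dual basis
is represented by $N$ nested loops around $[0,\infty)$, since such a cycle meets
just one negative chamber, in one point. Collapse the loops onto the ray, from
the inside out. The outermost loop, of color $i$, can put its point after any
$p$ of the points already placed, and it arrives there once from above and once
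from below. Up to an overall sign the resulting coefficient is $x-x^{-1}$, where
$x=\Ld_iv^{-(\af_i,\af_{u_1}+\cdots+\af_{u_p})}$. This is the formula for the
action of $E_i$ on words, so the matrix satisfies the recursion defining the
Shapovalov form.
\end{pff}

Thus, over a field, $\Phi(j_{!*}\cL[N])$ is a weight space of the simple highest
weight module.

We also use these constructions with no marked origin. Then $X^+$ is replaced by
the configurations in $\mathbb R$, the involution by $z\mapsto\sqrt{-1}\,\bar z$,
and we write $\Phi_0$ for $\Phi$. The form on words becomes Lusztig's form, up to
a unit and reversal of words in one argument \cite{bfs,ks}. Reversal preserves
$\ff_\cO$, so it does not affect dual lattices. Everything in the next subsection
applies to both versions.

\subsection{A Canonical Pair of Lattices}\label{ss:lattices}
Fix $\mu\in P$, $\ep\in\{0,1\}$ and $\nu\in\Z_{\geq0}^I$, and write
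$\nu(\eta)=\sum\nu_i\eta_i$. Let $\cL$ be the local system for $v=\zeta$ and
$\Ld_i=\zeta^{(\mu,\af_i)}$. It has finite order. Put
\[
G=\Big(\prod_i\mathrm{Disc}(f_i)^{-1}\prod_{i<j}\mathrm{Res}(f_i,f_j)^{-a_{ij}}
\Big)^{\ep}\prod_if_i(0)^{\nu_i},\qquad \cL_\cO=\cL\otimes G^\pi,
\]
where $G^\pi$ is pulled back from the local system $u^\pi$ on $\Gm$ with
monodromy $e^\pi$. Then $\cL_\cO$ is the local system for $v=\zeta e^{\ep\pi/2}$
and $\Ld_i=\zeta^{(\mu,\af_i)}e^{\nu_i\pi/2}$. Let $\IC$ and $\IC_K$ be the
intermediate extensions of $\cL[N]$ and of $\cL_\cO[N]\otimes K$.

Near a given configuration, multiplication of polynomials identifies $X_\gm$
\'etale locally with the product of the spaces $X_\eta$ attached to its clusters.
Only the factor for the cluster at $0$ has a marked origin. Under this
identification $G$ is a unit times the product of the corresponding functions,
and $\cL$ is the external product twisted by a local system. The \emph{locus} of
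a cluster is the closed subset on which that cluster stays collapsed (and stays
at $0$, if it is there). Put
\[
c(\eta)=\hgt\eta-\tfrac12(\eta,\eta).
\]
Under dilation about its center, the function attached to a cluster of degree
$\eta$ is homogeneous. Its degree, which we call the \emph{order} of the cluster,
is $\ep c(\eta)+\nu(\eta)$ at the origin and $\ep c(\eta)$ elsewhere.

We use mixed Hodge modules \cite{sa}, with coefficients extended to contain the
relevant roots of unity. Objects over $\cO$ are read as pro-objects, with $\pi$
of weight $-2$. We shift weights so that $\IC$ has weight $0$, and put
\[
\wt(\cF)=\sum_at^a\dim\Phi(\gr^W_{-a}\cF).
\]
This is additive in exact sequences, so it extends to complexes. We write $\wt_0$
when $\Phi_0$ is used.

\begin{prp}\label{prp:lattice}
There are $\cO$-lattices $\cV^\pm\subset\IC_K$ extending $\cL_\cO[N]$, such that
$V=\cV^+/\pi$ is a mixed Hodge module and the following hold.
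\begin{enumerate}
\item Let $\iota$ be the inclusion of the locus of a nontrivial cluster of order
$c$. Then
\[
\iota^*V\in{}^pD^{\leq-1}\ \text{ if }c\geq0,\qquad
\iota^!V\in{}^pD^{\geq1}\ \text{ if }c\leq0,
\]
and $\iota^*V=0$ if $c>0$. The same holds for $\cV^-/\pi$ with $-c$ in place of
$c$.
\item Near any configuration, $\cV^\pm$ is the external product of the lattices
attached to its clusters, twisted by a rank one local system. This identification
respects weights.
\item $\Phi\cV^-$ is the dual lattice of $\Phi\cV^+$, and
$\wt(V)=\sum t^a$, summed over the elementary divisors $\pi^a$ of the form on
$\Phi\cV^+$.
\end{enumerate}
\end{prp}

\begin{pff}
\emph{Construction.} Let $p:X\times\Gm\to X$ be the projection. Given a perverse
sheaf on $X\times\Gm$, extend it to $X\times\mathbb P^1$ by $!$ at $0$ and by $*$
at $\infty$, and push it forward to $X$. Call this functor $\mathbf M^+$, and
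define $\mathbf M^-$ by exchanging $0$ and $\infty$. The functor $\mathbf M^+$ is
a $*$-direct image from $X\times\mathbb A^1$, and also a $!$-direct image from
$X\times(\mathbb P^1\setminus0)$. So it is exact by Artin's vanishing theorem, as
is $\mathbf M^-$.

Let $\cG$ be the intermediate extension to $X\times\Gm$ of $\cL[N]$, placed on
the graph of $G$. Put $\cG_\cO=\cG\otimes u^\pi$ and
$\cV^\pm=\mathbf M^\pm(\cG_\cO)$. These are flat perverse sheaves, and
$V=\mathbf M^+(\cG)$.

At $0$, the $!$-extension of $\cG_\cO$ embeds in the $*$-extension. The cokernel
is the unipotent nearby cycle sheaf $\Psi_0$ of $\cG$, and $\pi$ acts on it as
the logarithm of monodromy, up to sign \cite{be}. The same is true at $\infty$.
Since $\cG$ is simple and is not pulled back from $X$, both $p_!\cG$ and $p_*\cG$
are perverse. We therefore get lattices
$p_!\cG_\cO\subset\cV^\pm\subset p_*\cG_\cO$, with
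\begin{equation}\label{eq:rel}
\cV^+\cap\cV^-=p_!\cG_\cO,\qquad \cV^-/p_!\cG_\cO=\Psi_0,\qquad
\cV^+/p_!\cG_\cO=\Psi_\infty .
\end{equation}
Over $K$, the functors $p_!$, $\mathbf M^\pm$ and $p_*$ agree on every sheaf
twisted by $u^\pi$, and so they are exact there. Now $\cG$ is the image of the
$!$-extension from $U\times\Gm$ in the $*$-extension. Over $K$ these two are sent
to $j_!$ and $j_*$ of $\cL_\cO[N]\otimes K$. Hence $\cV^\pm\otimes K=\IC_K$.

\emph{Proof of (1).} The construction is \'etale local, and multiplying $G$ by a
unit only twists $\cV^\pm$. So we may assume that $X=E\times X'$, where the locus
is $0\times X'$ and dilation contracts $E$ to $0$. Let $q:X\to X'$ be the
projection. By the contraction principle, $\iota^*=q_*$ and $\iota^!=q_!$ on
monodromic complexes. The sheaf $\cG$ is monodromic for the dilation which scales
$u$ with degree $c$.

If $c>0$, this dilation contracts $E\times\mathbb A^1$. So $q_*V$ is the
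restriction of the $!$-extension of $\cG$ to a subset of $\{u=0\}$, and it
vanishes. If $c<0$, the dual argument at $u=\infty$ gives $q_!V=0$. If $c=0$, we
get $\iota^*V=\mathbf M^+(\iota^*\cG)$ and $\iota^!V=\mathbf M^+(\iota^!\cG)$.
The bounds then follow because $\cG$ is an intermediate extension and
$\mathbf M^+$ is exact. For $\cV^-$, replace $G$ by $G^{-1}$.

\emph{Proof of (2).} The two bounds in (1) characterize $\cV^+$ among the
lattices extending $\cL_\cO[N]$. To see this, add the strata one at a time, and
choose a nontrivial cluster of the new stratum. If its order is $\geq0$, the
lattice has no quotient supported on the stratum, so it is the smallest
extension. If its order is $\leq0$, the lattice has no subobject modulo $\pi$
supported there, so it is the largest extension. The external product satisfies
the same bounds, and hence it equals $\cV^+$. Both are subobjects of
$j_*\cL_\cO[N]$ as Hodge modules. A subobject is determined by its underlying
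perverse sheaf, so the weights agree. The argument for $\cV^-$ is the same.

\emph{Proof of (3).} The characterization just given shows that
$\cV^-=\mathbb D\sigma^*\cV^+$. The first claim now follows from Proposition
\ref{prp:dict}. By \eqref{eq:rel}, the elementary divisors $\pi^a$ with $a>0$
correspond to the Jordan blocks of size $a$ of the monodromy on $\Phi\Psi_0$.
Those with $a<0$ correspond to the blocks of size $-a$ on $\Phi\Psi_\infty$.

Let $\bar\cG$ be the intermediate extension of $\cG$ to $X\times\mathbb P^1$. The
extension which defines $V$ is built from $\bar\cG$, the monodromy invariants of
$\Psi_0$, and the twisted coinvariants of $\Psi_\infty$. The direct image of
$\bar\cG$ is perverse, again because $\cG$ is not a pullback, and so it is pure
of weight $0$. On nearby cycles the weight filtration is the monodromy filtration
\cite{bb,sa}. Therefore a block of size $a$ contributes weight $-a$ at $0$, and
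weight $a$ at $\infty$. This proves the formula for the nonconstant terms. The
constant terms then agree because both sides give the rank at $t=1$.
\end{pff}

\section{Three Reductions}

\subsection{From Elementary Divisors to Weights}
We write $\cA^\pm_\gm$ for the lattices $\cV^\pm$ with $\ep=1$ and no marked
origin. Put $A^\pm_\gm=\Phi_0\cA^\pm_\gm$, a lattice in $\ff_\gm$.

\begin{thm}\label{thm:weights}
We have $A^+=\ff_\cO$. For $\ep=1$, $\mu=\ld$ and $\nu_i=(\ld,\af_i)$, the
lattice $\Phi\cV^+$ on $X_\gm$ is the $(\ld-\gm)$-weight space of $\ff_\cO\va$.
Hence $J_\ld=\sum_\gm\wt(V_\gm)e^{\ld-\gm}$.
\end{thm}

\begin{pff}
Let $\gm=\gm'+\gm''$ with both parts nonzero. Consider the real configurations
which split into a block of degree $\gm'$ lying strictly to the left of a block
of degree $\gm''$. They form an open set. Sliding the second block identifies it
with the product of the two real configuration spaces. By Proposition
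\ref{prp:lattice}(2), its group $H^0_c$ is $A^\pm_{\gm'}\otimes A^\pm_{\gm''}$.
Extension by zero is concatenation of words, as one sees on chambers.

These open sets cover the complement of the main diagonal, and $H_c^0$ is the top
degree on all of them and on their intersections. So the products span the image
of $H_c^0$ of that complement. If $\hgt\gm\geq2$ and $\pm c(\gm)\geq0$, the main
diagonal contributes nothing to $H^0_c$, by Proposition \ref{prp:lattice}(1). In
that case $A^\pm_\gm$ is the span of the products of lower degree.

We prove $A^+_\gm=(\ff_\cO)_\gm$ by induction on $\hgt\gm$. By duality this is
equivalent to $A^-_\gm=(\ff_\cO^*)_\gm$, and it is clear for simple roots.
Suppose $\hgt\gm\geq2$ and $c(\gm)\geq0$. Then $\gm$ is not a multiple of a
simple root, so $(\ff_\cO)_\gm$ is also spanned by products, and it equals
$A^+_\gm$. Suppose instead that $c(\gm)<0$. Then $(\gm,\gm)>2$, so $\gm$ is not a
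root. By Lemma \ref{lem:pbw}(2), $(\ff_\cO^*)_\gm$ is spanned by products, and it
equals $A^-_\gm$.

Now mark the origin. If $\gm\neq0$ and $\ld-\gm$ is a weight of $V(\ld)$, then
the cluster $\gm$ at the origin has order
\begin{equation}\label{eq:cas}
c(\gm)+(\ld,\gm)=\tfrac12\big(|\ld+\rho|^2-|\ld-\gm+\rho|^2\big)>0
\end{equation}
by \cite[Proposition 11.4]{kc}. Apply the same covering argument, with a possibly
empty inner block and a nonempty outer block. It shows that $\Phi\cV^+$ is
spanned by the elements of $A^+$ of positive degree applied to the lattices of
smaller depth. Induction gives the second claim, and Proposition
\ref{prp:lattice}(3) gives the third.
\end{pff}

\subsection{Expansion along the Origin}\label{ss:expansion}
Let $\fu$ be the small quantum group at $\zeta$. It is generated by the
$K_i^{\pm1}$, $E_i$ and $F_i$, and both of its nilpotent halves are copies of
$\fB$. Put $S=\C[[\xi_i\mid i\in I]]$, and write $\xi(\eta)=\sum\eta_i\xi_i$. Let
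$Z_\mu=\fB\otimes S$ be the Verma module with
$K_i\va=\zeta^{(\mu,\af_i)}e^{\xi_i}\va$. Its form is nondegenerate (Lemma
\ref{lem:sum}). We define
\[
b_\mu=J(Z_\mu),
\]
using the valuation on $S$ given by the order of vanishing. Replacing $\mu$ by
$\mu+\ell\mu'$ changes the Gram matrices only by signs, so
$b_{\mu+\ell\mu'}=e^{\ell\mu'}b_\mu$.

Let $j^\circ:X^\circ\to X$ be the open set of configurations which avoid the
origin. The restriction of $V$ to $X^\circ$ does not depend on $\nu$. It is the
sheaf with no marked origin, twisted by the local system with monodromy
$\zeta^{2(\mu,\af_i)}$ around $f_i(0)=0$. Put
\[
m^\ep_\mu=\sum_\gm\wt\big(j^\circ_!V_\gm|_{X^\circ}\big)e^{\mu-\gm}.
\]

\begin{prp}\label{prp:expand}
For all $\mu$, $\ep$ and $\nu$ we have
\[
\sum_\gm\wt(V_\gm)e^{\mu-\gm}=\sum_{\eta\in Q_+}p_\eta(t)\,m^\ep_{\mu-\eta},
\]
where $p_0=1$, and $p_\eta=0$ whenever $\ep c(\eta)+\nu(\eta)>0$. Moreover
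$m^0_\mu=b_\mu$.
\end{prp}

\begin{pff}
The configurations whose cluster at the origin has degree $\eta$ form a copy of
$X^\circ_{\gm-\eta}$. By Proposition \ref{prp:lattice}(2), the restriction of
$V_\gm$ to it is the stalk of $V_\eta$ at the origin, tensored with the sheaf for
the weight $\mu-\eta$. The shift in the weight comes from the resultants with the
cluster. The closed embedding $X_{\gm-\eta}\to X_\gm$ commutes with $\Phi$. So
the formula holds with $p_\eta$ the virtual weight polynomial of the stalk, and
the vanishing is Proposition \ref{prp:lattice}(1).

Let $\ep=0$. Then every cluster has order $\geq0$, so $\cV^+$ is the image of
$j_!\cL_\cO[N]$, and $\Phi\cV^+$ is spanned by the words. If all $\nu_i>0$, the
formula says that $m^0_\mu$ is the series $J$ for the specialization
$\xi=\nu\pi/2$ of $Z_\mu$. These $\nu$ are Zariski dense, so $m^0_\mu=b_\mu$.
\end{pff}

\subsection{Splitting off the Divided Powers}

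\begin{prp}\label{prp:split}
We have $\ch\fB=\Pi$, and $m^1_\mu=\Theta\,b_\mu$ for every $\mu$ of level $k$.
\end{prp}

\begin{pff}
Consider the semisimple sheaf $\gr^W(\cA^+_\gm/\pi)$. It is invariant under
translation. So its summand supported on the main diagonal is
$H_\gm\otimes\C_{\mathbb A^1}[1]$, for a vector space $H_\gm$ graded by weight.
We count $\C_{\mathbb A^1}[1]$ as having weight $0$, and write $H_\gm(t)$ for the
graded dimension. We prove $\ch\fB=\Pi$ together with
\begin{equation}\label{eq:H}
\sum_{\hgt\eta\geq2}H_\eta(t)e^{-\eta}
=t^{-1}\sum_\bt(\mult\bt)\,e^{-\ell\bt}+t\sum_{\ell\nmid n}d_ne^{-n\dt}.
\end{equation}
Assume both in all degrees below $\gm$.

By Proposition \ref{prp:lattice}(2), the summand belonging to any other stratum
is the intermediate extension of a local system whose fibre is the tensor product
of the $H_\eta$ over the clusters. Carrying a cluster $\eta$ around a cluster
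$\eta'$ has monodromy $\zeta^{-2(\eta,\eta')}$. Exchanging two clusters of degree
$\eta$ involves $(\hgt\eta)^2$ half turns. Their signs match the Koszul sign of
the shifts, so the exchange acts as $\zeta^{-(\eta,\eta)}$ times the usual
symmetry of the tensor product of complexes. Both scalars are $1$ for each $\eta$
which occurs on the right of \eqref{eq:H}.

Let $\star$ denote the direct image of an external product under multiplication
of polynomials. This map is finite, so it commutes with intermediate extension.
In degrees up to $\gm$ we conclude that
\begin{equation}\label{eq:sym}
\gr^W(\cA^+/\pi)=\IC\star\mathrm{Sym}_\star\Big(\bigoplus_{\hgt\eta\geq2}
H_\eta\otimes\C_{\mathbb A^1}[1]\Big).
\end{equation}
By the K\"unneth formula, $\Phi_0$ and $\Phi$ take $\star$ to $\otimes$. Apply
$\wt_0$ to \eqref{eq:sym}. The left side gives $J(\ff_\cO)$, by Theorem
\ref{thm:weights} and Proposition \ref{prp:lattice}(3), and $\IC$ gives
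$\ch\fB$. Compare with Lemma \ref{lem:pbw}(1). For $\hgt\gm\geq2$ we find that
$\dim\fB_\gm+H_\gm(t)$ is the coefficient of $e^{-\gm}$ in $\Pi$ plus its
coefficient on the right of \eqref{eq:H}. The latter has no constant term, and
$H_\gm(t)$ has nonnegative coefficients. So Lemma \ref{lem:pbw}(3) gives both
claims in degree $\gm$.

Now restrict \eqref{eq:sym} to $X^\circ$, twist by $\mu$, and apply $j^\circ_!$,
which commutes with $\star$. The factor $\IC$ contributes $m^0_\mu=b_\mu$. A
cluster $\eta$ contributes the $!$-extension of a rank one local system on $\Gm$
with monodromy $\zeta^{2(\mu,\eta)}$. If this monodromy is not $1$, the extension
is pure and $\Phi$ of it has dimension one. If it is $1$, the constituents are
$\C_{\mathbb A^1}[1]$, which $\Phi$ kills, and a point sheaf of weight $-1$.

So a basis vector of $H_\e t$-degree $a$ contributes a factor
$(1-t^ae^{-\eta})^{-1}$ in the first case and $(1-t^{a+1}e^{-\eta})^{-1}$ in the
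second, where $\eta$ is the degree of its cluster. The monodromy is always $1$
for $\eta=\ell\bt$. For $\eta=n\dt$ it is $1$ exactly when $\ell\mid nk$. The
product of these factors is $\Theta$.
\end{pff}

\noindent\emph{Proof of Theorem \ref{thm:weyl}.}
The braid operators preserve the lattice $\ff_\cO\va$ and its dual, so $J_\ld$ is
$W$-invariant. By Theorem \ref{thm:weights} and Propositions \ref{prp:expand} and
\ref{prp:split},
\[
J_\ld=\Theta\sum_\eta p_\eta b_{\ld-\eta}.
\]
If $\eta\neq0$ and $\ld-\eta$ is dominant, then
$c(\eta)+(\ld,\eta)=\frac12(2\ld-\eta+2\rho,\eta)>0$, so $p_\eta=0$. Thus $J_\ld$
has the stated form.

For uniqueness, work downwards from $\ld$. At a dominant weight $\mu$, the
coefficient of $e^\mu$ is determined by the $p$'s already found. If
$(\mu,\af_i)<0$, the coefficient of $e^\mu$ equals that of the higher weight
$s_i\mu$, and this determines $p_\mu$.\ \rule{0.4em}{2ex}

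\section{The Recursion}

\subsection{A Sum Formula}
A dot will denote the derivative in $t$ at $t=1$. Define integers $m_\bt$, for
$0\neq\bt\in Q_+$, by $\ch\fB=\prod_\bt(1-e^{-\bt})^{-m_\bt}$.

\begin{lem}\label{lem:sum}
The form on $Z_\mu$ is nondegenerate, and
\[
\dot b_\mu=e^\mu\ch\fB\,\sum_\bt m_\bt\sum_ne^{-n\bt},
\]
where the inner sum is over the $n\geq1$ with
$\zeta^{2(\mu+\rho,\bt)}=\zeta^{n(\bt,\bt)}$.
\end{lem}

\begin{pff}
Specialize $\xi=\nu\pi/2$ with $\nu$ positive and generic. We obtain a module $Z$
over $\cO$, on whose top vector $K_i$ acts by some $\Ld_i$. The operator $E_i$ is
a combination of two skew derivations, which are adjoint under Lusztig's form to
left and right multiplication by $F_i$. So, after rescaling weight spaces by
units, the contragredient module $Z^\vee$ is $\fB\otimes\cO$ with the action
\[
F_i\circ x=F_ix-\Ld_i^{-2}\zeta^{(\af_i,|x|)}xF_i ,
\]
where $|x|\in Q_+$ is the degree of $x$.

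This is a twisted braided adjoint action, and it makes sense on any graded
$\fB$-bimodule. It turns free bimodules into free modules, by triangularity in
the degree of the left factor. In degree $\gm$, its coinvariants are the quotient
by all $yx-\chi(|y|)xy$ with $y\in\fB$. Here $\chi=\chi_\gm$ is the character of
the root lattice with $\chi(\af_i)=\Ld_i^{-2}\zeta^{(\af_i,\gm-\af_i)}$. Applying
this to the bar resolution gives
\[
\Tor_n^{\fB}(\C,Z^\vee)_\gm=HH_n^{\chi}(\fB)_\gm ,
\]
where the right side is Hochschild homology over $\cO$, twisted by $\chi$.

Fix $\chi$. Since $\nu$ is positive, $\chi(\bt)\neq1$ for $0\neq\bt\in Q_+$. Let
$C$ be any connected $Q_+$-graded algebra with finite-dimensional components. In
nonzero degrees, its normalized twisted Hochschild complex is the cone of
$1-\tau$ between two complexes with terms $C_+^{\otimes n}$, where $\tau$ is the
signed twisted rotation. In degree $\bt$ we have $\tau^n=\chi(\bt)$, so $1-\tau$
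is injective. Hence the homology has finite length, and the generating series of
the Euler characteristics of these lengths depends only on $\ch C$.

This series is additive under tensor products of algebras. That follows from the
K\"unneth formula, since the derived tensor product of two complexes of finite
length has Euler characteristic zero. For a polynomial ring on one generator of
degree $\bt$, the series is $\ord(1-\chi(\bt))\sum_{n\geq1}e^{-n\bt}$. So for
$\fB$ the coefficient of $e^{-\gm}$ is
\[
\sum_{n\bt=\gm}m_\bt\ord(1-\chi_\gm(\bt)).
\]
The order here is $1$ if $n$ satisfies the stated condition, and $0$ otherwise.

In particular, $Z^\vee\otimes K$ is generated by its top vector. Hence
$Z\to Z^\vee$ is injective, and its cokernel $T$ has character $\dot b_\mu$ when
we count lengths. Finally, $\ch T=\ch\fB\sum(-1)^n\ch\Tor^\fB_n(\C,T)$. Since $Z$
is free, $T$ and $Z^\vee$ have the same $\Tor$ groups in nonzero degrees.
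\end{pff}

Suppose that $\mu$ has level $k$ and that $\ell$ is prime to $k+h$. Since
$\ch\fB=\Pi$, a multiple $n\dt$ has $m_{n\dt}\neq0$ only if $\ell\nmid n$. Then
$\ell\nmid n(k+h)$, so it contributes nothing. A real root $\bt$ has $m_\bt=1$
and $m_{\ell\bt}=-1$. Therefore
\begin{equation}\label{eq:sum}
\dot b_\mu=e^\mu\,\Pi\sum_{\substack{\bt>0\ \mathrm{real}\\ a_\bt(\mu)\neq0}}
\frac{e^{-a_\bt(\mu)\bt}-e^{-\ell\bt}}{1-e^{-\ell\bt}} .
\end{equation}
This is the only use of the coprimality hypothesis. In general, with
$g=\gcd(\ell,k+h)$, the omitted terms all have depth at least $(\ell/g)\dt$.

\subsection{A Single Reflection}
The algebra $\fu$ has automorphisms $T_i$ which act by $s_i$ on degrees and on
the $K_\af$ \cite{he}. So a reduced word for $w\in W$ gives a new triangular
decomposition of $\fu$, which we call $w$-twisted. Put
\[
b^w_\mu=e^{-\ell(\rho-w\rho)}\,w(b_{w^{-1}\cdot\mu}),\qquad\text{where }
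w\cdot\mu=w(\mu+\rho)-\rho .
\]
By periodicity, this is the series $J$ of the $w$-twisted Verma module with
highest weight $\mu-(\ell-1)(\rho-w\rho)$.

We will use the following observation. Suppose a vector $z$ spans a weight space
of a simple module, and let $M$ be the lattice it generates over the valuation
ring. Then $M^*$ is the largest stable lattice whose component in that weight is
spanned by $z/\la z,z\ra$. So, apart from the factor $t^{\ord\la z,z\ra}$, the
series $J(M)$ depends only on the module structure. In particular, it can be
computed in any triangular decomposition for which $z$ is a highest weight
vector.

For a real root $\bt$, let $Y_\bt$ be the matrix whose row $\mu$ has the single
entry $1$ in column $\mu-a_\bt(\mu)\bt$ if $a_\bt(\mu)\neq0$, and is zero
otherwise. Put $\epsilon_\bt(\mu)=1$ in the first case and
$\epsilon_\bt(\mu)=0$ in the second.

\begin{prp}\label{prp:refl}
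For a simple root $\af=\af_i$ and $s=s_i$,
\[
b^s_\mu=t^{\epsilon_\af(\mu)}\big((1+t^{-1}Y_\af)(1+tY_\af)^{-1}b\big)_\mu .
\]
\end{prp}

\begin{pff}
Write $a=a_\af(\mu)$. Up to a unit, the norm of $F_i^n\va$ for $n<\ell$ is $1$ if
$a=0$ or $n<a$, and it is $\xi_i$ otherwise. Suppose $a=0$. Then
$F_i^{\ell-1}\va$ generates $Z_\mu$, has unit norm, and is an $s$-twisted highest
weight vector. So $b^s_\mu=b_\mu$, as required.

For any $\mu$, let $N_\mu$ be the series $J$ of the lattice spanned by words in
the simple module, for a generic deformation with $\xi_i=0$. Apply Propositions
\ref{prp:lattice}(3) and \ref{prp:expand} with $\ep=0$, $\nu_i=0$ and the other
entries of $\nu$ positive. They give
\[
N_\mu=\sum_{n\geq0}p_{n\af}\,b_{\mu-n\af}.
\]
The $p_{n\af}$ are determined by the coefficients of the $e^{\mu-n\af}$ alone. On
those coefficients, the norms just listed show that $b=(1+tY_\af)N$. Hence this
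identity holds for all coefficients.

Now suppose $a\neq0$. By periodicity we may assume $(\mu+\rho,\af)=a$. In the
simple module which defines $N_\mu$, the vector $F_i^{a-1}\va$ has weight $s\mu$
and unit norm. It generates the same lattice as $\va$, and it is an $s$-twisted
highest weight vector. By the observation above, $s(N_\mu)=N_\mu$.

Put $\mu'=s\cdot\mu=\mu-a\af$. The same argument and periodicity give
$s(N_{\mu'})=e^{\ell\af}N_{\mu'}$. Since
$b_{\mu'}=N_{\mu'}+te^{-\ell\af}N_\mu$, we obtain
\[
b^s_\mu=e^{-\ell\af}s(b_{\mu'})=N_{\mu'}+tN_\mu
=t\big((1+t^{-1}Y_\af)N\big)_\mu .
\]
\end{pff}

Let $w_j=s_{i_1}\cdots s_{i_j}$. Applying $w_{j-1}$ to Proposition
\ref{prp:refl} gives the same relation between $b^{w_j}$ and $b^{w_{j-1}}$, with
$\bt_j$ in place of $\af$. The matrix $Y_j$ of the introduction is $Y_{\bt_j}$
conjugated by the diagonal matrix $t^{n_j}$. By induction, therefore,
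\begin{equation}\label{eq:tw}
t^{-n_{j+1}(\mu)}\,b^{w_j}_\mu=(R_j\cdots R_1b)_\mu .
\end{equation}

\subsection{Two Dual Lattices}

\noindent\emph{Proof of Theorem \ref{thm:rec}.}
Fix $\mu$. In $Z_\mu\otimes\mathrm{Frac}(S)$ define vectors
\[
z_0=\va,\qquad
z_j=\xi(\bt_j)^{-\epsilon_{\bt_j}(\mu)}F_{\bt_j}^{\ell-1}z_{j-1},
\]
where $F_{\bt_j}=T_{i_1}\cdots T_{i_{j-1}}F_{i_j}$. Let $Z^j$ be the
$\fu\otimes S$-module generated by $z_j$. The rank one formulas show that $z_j$
is a $w_j$-twisted highest weight vector, and that $E_{\bt_j}^{\ell-1}z_j$ is a
unit multiple of $z_{j-1}$. So $Z^j$ is a twisted Verma module, it is free over
$S$, and
\[
Z^{j-1}\subset Z^j\subset\xi(\bt_j)^{-1}Z^{j-1}.
\]

The norm of $F_{\bt_j}^{\ell-1}z_{j-1}$ has order
$\ord\la z_{j-1},z_{j-1}\ra+\epsilon_{\bt_j}(\mu)$. Hence
$\ord\la z_j,z_j\ra=-n_{j+1}(\mu)$, and \eqref{eq:tw} gives
\[
J(Z^j)=(R_j\cdots R_1b)_\mu .
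\]
The coefficient of $e^\mu$ on the right is $1$. So the $\mu$-weight space of
$Z^j$ is $S\va$, and consequently $\la Z^j,Z_\mu\ra\subset S$. Define $Z'^j$ in
the same way from the second word.

Fix $\gm\in Q_+$. Choose $j$ so large that every real root of height at most
$\hgt\gm$ occurs among $\bt_1,\ldots,\bt_j,\bt'_1,\ldots,\bt'_j$. The values of
the pairing $\la Z^j,Z'^j\ra$ lie in $S[\xi(\bt_1)^{-1},\ldots,\xi(\bt_j)^{-1}]$.
They also lie in $S[\xi(\bt'_1)^{-1},\ldots,\xi(\bt'_j)^{-1}]$. No $\bt_i$ is
proportional to any $\bt'_{i'}$, and $S$ is factorial, so the values lie in $S$.

The order of the determinant of this pairing in weight $\mu-\gm$ is the
coefficient of $e^{\mu-\gm}$ in $\frac12(\dot J(Z^j)+\dot J(Z'^j))$. We have
\[
R_i=1+(t^{-1}-t)Y_i(1+tY_i)^{-1},\qquad
\dot R_i=-2Y_{\bt_i}(1+Y_{\bt_i})^{-1}.
\]
So that order is the coefficient of $e^{\mu-\gm}$ in
\[
\dot b_\mu-\sum_{\bt>0\ \mathrm{real}}
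\big(Y_\bt(1+Y_\bt)^{-1}\,b|_{t=1}\big)_\mu .
\]
If $a=a_\bt(\mu)\neq0$, the term for $\bt$ is
$e^\mu\Pi\,(e^{-a\bt}-e^{-\ell\bt}+e^{-(\ell+a)\bt}-\cdots)$. Otherwise it is
zero. By \eqref{eq:sum}, the whole expression vanishes.

The determinant is therefore a unit of $S$, and $Z^j$ and $Z'^j$ are dual
lattices in weight $\mu-\gm$. Their elementary divisors are mutually inverse.
This says that $(Rb)_\mu$ and $\overline{(R'b)_\mu}$ have the same coefficient of
$e^{\mu-\gm}$. The argument used \eqref{eq:sum} only at depth $\gm$, which
justifies the remark in the introduction about the case $g>1$.

The other two conditions hold because the form on $Z_\mu$ takes values in $S$ and
$\ch\fB=\Pi$. For uniqueness, let $b_{\mu,\gm}(t)$ be the coefficient of
$e^{\mu-\gm}$ in $b_\mu$. The matrices $R$ and $R'$ are unitriangular. So the
equation $Rb=\overline{R'b}$ expresses $b_{\mu,\gm}(t)-b_{\mu,\gm}(t^{-1})$ in
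terms of coefficients of smaller depth. This determines the nonconstant terms of
the polynomial $b_{\mu,\gm}$, and its value at $t=1$ determines the constant
term.\ \rule{0.4em}{2ex}

\subsection{Statement of the Main Result}

\begin{thm}
Let $\ld$ be a dominant weight of any level $k$. Let $\zeta^2$ have order
$\ell\geq2$ prime to $k+h$, with $\ell\geq3$ in type $A_1^{(1)}$. Compute the
$b_\mu$ by the recursion of Theorem \ref{thm:rec}, and then $J_\ld$ by the
recursion of Theorem \ref{thm:weyl}. Then the coefficient of $t^ae^\mu$ in
$J_\ld$ is the number of invariant factors over $\Q[v,v^{-1}]$ of the Shapovalov
form on $V(\ld)_\mu$ which are divisible by exactly the $a$th power of the
minimal polynomial of $\zeta$.
\end{thm}

\end{document}
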